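# A short proof that non-negative entropic curvature excludes expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamtue, Liu, Münch and Peyerimhoff bounded the spectral gap of a finite Markov chain with non-negative entropic curvature, and deduced that there are no expanders with such curvature. We give a self-contained one-page proof of a stronger bound. The idea is to apply the Poincaré inequality to the square root of the heat kernel. No Cheeger constant, Buser inequality, transport distance or mixing time is needed.

## 1. Introduction

Let $Q$ be an irreducible Markov kernel on a finite set $X$, reversible with respect to the probability measure $\pi$. Write $x\sim y$ if $x\ne y$ and $Q(x,y)>0$, and let $\operatorname{dist}$ be the resulting graph distance. Put
$$q=\min_{x\sim y}Q(x,y),\qquad \pi_{\max}=\max_x\pi(x),\qquad \pi_{\min}=\min_x\pi(x).$$
Let $\Delta=Q-I$, and let $\lambda_1$ be the smallest positive eigenvalue of $-\Delta$. Non-negative entropic curvature in the sense of Erbar and Maas [2] is denoted by $CD_{ent}(0,\infty)$ and recalled in Section 2.

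### Previous results

Kamtue, Liu, Münch and Peyerimhoff [1, Theorem 1.9] proved the following. Suppose that simple random walk on a connected $d$-regular graph with $n\ge 4d$ vertices satisfies $CD_{ent}(0,\infty)$. Then the second largest adjacency eigenvalue $\mu_2$ satisfies
$$d-\mu_2\le \frac{4000\,d^4\log d}{\log (n/4)}. \tag{1}$$
They deduce this from a bound for all $CD_{ent}(0,\infty)$ chains with $\pi_{\max}<1/4$ [1, Corollary 7.7]:
$$\lambda_1\le \frac{483}{q^3R}\Big(\frac{8\pi_{\max}}{\pi_{\min}}\Big)^{1/R},\qquad R=\frac{\log(4\pi_{\max})}{\log q}. \tag{2}$$
We take this spectral gap estimate as the main theorem of [1]. The diameter bounds of that paper are separate results and are not treated here. The proof in [1] is the only earlier proof of (1) and (2) that I know.

For Ollivier and Bakry–Émery curvature, expanders were excluded by Salez [4]. Münch and Salez [5] gave a quantitative version for Ollivier curvature, and [1] adapts their method. For bounded-degree graphs, polynomial volume growth is now known under non-negative Bakry–Émery curvature [6] and under non-negative Ollivier curvature [7, 8, 9]. The proof in [9] is notably short. These arguments use the pointwise form of their hypotheses, which are not equivalent to entropic curvature (see [11]). Ding, Liu and Zhou [10] study log-Harnack inequalities for Markov chains and obtain a spectral gap bound by way of volume doubling.

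### What is new

**Theorem 1.** *If $(X,Q,\pi)$ satisfies $CD_{ent}(0,\infty)$ and $\pi_{\max}<1/4$, then*
$$\lambda_1\le \frac{1}{q^2\,\log\frac1{4\pi_{\max}}}.$$
*In particular, if simple random walk on a connected $d$-regular graph with $n>4$ vertices satisfies $CD_{ent}(0,\infty)$, then*
$$d-\mu_2\le \frac{d^3}{\log(n/4)}.$$
*Hence no expander family has non-negative entropic curvature.*

The second bound is the case $q=1/d$, $\pi_{\max}=1/n$, $\lambda_1=1-\mu_2/d$ of the first. It improves (1) by the factor $4000\,d\log d$; note that the hypotheses of (1) force $d\ge2$ and $n\ge 8$.

Theorem 1 also implies (2). Indeed, $\pi_{\max}<1/4$ forces $|X|\ge5$, so some vertex has two neighbours and $q\le1/2$. Our bound therefore equals $1/(q^2R\log(1/q))<2/(q^2R)$.

The main contribution is the proof in Section 3. Section 4 compares it with the proof in [1] and credits its ingredients. An appendix, which is not needed for Theorem 1, improves the logarithmic decay to a power of $n$.

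## 2. The curvature hypothesis

Write $\langle f,g\rangle=\sum_x\pi(x)f(x)g(x)$ and $\nabla f(x,y)=f(y)-f(x)$. The heat semigroup
$$P_t=e^{t\Delta}=e^{-t}\sum_{k\ge0}\frac{t^k}{k!}Q^k$$
is self-adjoint for this inner product. Its matrix entries $p_t(x,z)$ are positive for $t>0$, and $\sum_zp_t(x,z)=1$. Put $\delta_x=\mathbf 1_x/\pi(x)$, so that $\langle\delta_x,f\rangle=f(x)$.

The logarithmic mean $\theta(a,b)=\int_0^1a^{1-r}b^r\,dr$ is continuous on $[0,\infty)^2$, symmetric and homogeneous of degree one. It satisfies $\min(a,b)\le\theta(a,b)\le(a+b)/2$. For functions $\rho\ge0$ and $f$ on $X$, set
$$\mathcal A(\rho,f)=\frac12\sum_{x,y}\pi(x)Q(x,y)\,\theta(\rho(x),\rho(y))\,\nabla f(x,y)^2 .$$
The condition $CD_{ent}(0,\infty)$ says that
$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\mathcal A(\rho+\varepsilon\Delta\rho,\;f-\varepsilon\Delta f)\ge0\qquad\text{for all }\rho>0\text{ and all }f. \tag{3}$$

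To match this with the notation of [1], put
$$\Gamma_\rho(f,g)(x)=\sum_yQ(x,y)\,\partial_1\theta(\rho(x),\rho(y))\,\nabla f(x,y)\,\nabla g(x,y).$$
By the chain rule, reversibility and Euler's identity $\theta(a,b)=a\,\partial_1\theta(a,b)+b\,\partial_1\theta(b,a)$, the derivative in (3) equals
$$\langle\Delta\rho,\Gamma_\rho(f,f)\rangle-2\langle\rho,\Gamma_\rho(f,\Delta f)\rangle=\big\langle\rho,\ \Delta\Gamma_\rho(f,f)-2\Gamma_\rho(f,\Delta f)\big\rangle .$$
The right side is $2\langle\rho,\Gamma_{2,\rho}f\rangle$, whose non-negativity is the definition used in [1].

## 3. Proof of Theorem 1

Fix $t>0$. To each vertex $x$ attach the vector
$$F_x=\big(\sqrt{p_t(x,z)}\,\big)_{z\in X}.$$
It is a unit vector for the Euclidean norm $|\cdot|$ on $\mathbb R^X$. Let $\bar F=\sum_x\pi(x)F_x$. The Poincaré inequality is the variational characterisation of $\lambda_1$:
$$\lambda_1\operatorname{Var}_\pi(g)\le\frac12\sum_{x,y}\pi(x)Q(x,y)\,\nabla g(x,y)^2.$$
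Apply it to each coordinate $g(x)=F_x(z)$ and sum over $z$ to get
$$\lambda_1\big(1-|\bar F|^2\big)\le\frac12\max_{x\sim y}|F_x-F_y|^2. \tag{4}$$
We bound the right side using curvature, and $|\bar F|$ using the degree.

**Step 1: integrating the hypothesis.** Let $\rho>0$ and $f$ be functions on $X$. For $0\le s\le t$ put $\rho_s=P_s\rho$ and $f_s=P_{t-s}f$. By (3), $\mathcal A(\rho_s,f_s)$ is non-decreasing in $s$. Hence
$$
\begin{aligned}
\frac d{ds}\langle\rho_s,f_s^2\rangle&=\big\langle\rho_s,\ \Delta(f_s^2)-2f_s\Delta f_s\big\rangle\\
&=\sum_{x,y}\pi(x)Q(x,y)\,\frac{\rho_s(x)+\rho_s(y)}2\,\nabla f_s(x,y)^2\\
&\ge2\mathcal A(\rho_s,f_s)\ \ge\ 2\mathcal A(\rho,P_tf).
\end{aligned}
$$
Integrating over $[0,t]$ gives
$$2t\,\mathcal A(\rho,P_tf)\le\langle\rho,P_t(f^2)\rangle. \tag{5}$$
By continuity, (5) holds for all $\rho\ge0$.

**Step 2: adjacent vertices have close vectors.** Let $x\sim y$. In (5) choose
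$$\rho=\delta_x+\delta_y,\qquad f(z)=\frac{F_x(z)-F_y(z)}{F_x(z)+F_y(z)}.$$
For this $f$,
$$
\begin{aligned}
P_tf(x)-P_tf(y)&=\sum_z\big(F_x(z)^2-F_y(z)^2\big)f(z)=|F_x-F_y|^2,\\
\langle\rho,P_t(f^2)\rangle&=\sum_z\big(F_x(z)^2+F_y(z)^2\big)f(z)^2\le|F_x-F_y|^2 .
\end{aligned}
$$
The edge $\{x,y\}$ enters $\mathcal A(\rho,\cdot)$ with total weight
$$\pi(x)Q(x,y)\,\theta\Big(\frac1{\pi(x)},\frac1{\pi(y)}\Big)=\theta\big(Q(x,y),Q(y,x)\big)\ge q .$$
So (5) gives $2qt\,|F_x-F_y|^4\le|F_x-F_y|^2$, that is,
$$|F_x-F_y|^2\le\frac1{2qt}. \tag{6}$$

**Step 3: the average vector is short.** Put $b=2/q$. Each vertex has at most $1/q$ neighbours, and $k$ steps of $Q$ move a distance at most $k$. These two facts give, respectively,
$$\sum_xb^{-\operatorname{dist}(x,z)}\le\sum_{k\ge0}(qb)^{-k}=2,\qquad \sum_zp_t(x,z)\,b^{\operatorname{dist}(x,z)}\le e^{-t}\sum_{k\ge0}\frac{(bt)^k}{k!}\le e^{bt}.$$
By Cauchy–Schwarz,
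$$|\bar F|^2\le\sum_z\Big(\sum_x\pi(x)\,b^{-\operatorname{dist}(x,z)}\Big)\Big(\sum_x\pi(x)\,p_t(x,z)\,b^{\operatorname{dist}(x,z)}\Big)\le2\pi_{\max}\,e^{2t/q}.$$

Now take $t=\frac q2\log\frac1{4\pi_{\max}}>0$. Then $|\bar F|^2\le\frac12$, and (4) and (6) give
$$\lambda_1\le\frac1{2qt}=\frac1{q^2\log\frac1{4\pi_{\max}}}.\qquad\blacksquare$$

## 4. Comparison and remarks

**What has been removed.** Both our proof and that of [1] start from the reverse Poincaré inequality (5). After that point, [1] uses:

- a total variation estimate in terms of the Wasserstein distance $W_1$ (Corollary 5.3);
- a co-area inequality for the Cheeger constant (Lemma 7.1);
- an off-diagonal heat kernel bound (Lemma 7.3);
- lower and upper bounds on the average mixing time (Lemma 7.4 and Theorem 7.6);
- Buser's inequality (Theorem 7.5), whose proof is quoted from elsewhere.

Steps 2 and 3 replace all of these. The argument of [1] compares heat kernels in $\ell^1$, so it first bounds the Cheeger constant. To reach $\lambda_1$ without losing a square root, it must use curvature a second time, through Buser's inequality. The test function in Step 2 gives a Hilbert space estimate instead, and this bounds $\lambda_1$ directly.

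**Credits.** Step 1 is the standard Bakry–Émery interpolation, carried out for entropic curvature by Erbar and Fathi [3, Theorems 3.1 and 3.5]. The link between reverse Poincaré inequalities and the Hellinger distance $|F_x-F_y|$ is known on metric spaces from Luise–Savaré [12] and Baudoin–Eldredge [13]. Inequality (4) is the usual obstruction to embedding expanders in Hilbert space [14], and square roots of probability vectors give such an embedding in Yu's work on property A [15]. Summing a functional inequality over the columns of the heat kernel is done, in $\ell^1$, in [5].

**Other means.** Apart from smoothness on $(0,\infty)^2$, the proof uses only the properties of $\theta$ listed in Section 2. So Theorem 1 holds under the condition $CD_\theta(0,\infty)$ of [1] for every mean $\theta$ that is at most the arithmetic mean. This includes non-negative Bakry–Émery curvature.

**Mixing time.** The mixing estimate of [1] also follows. By (4) and (6),
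$$\sum_{x,y}\pi(x)\pi(y)|F_x-F_y|^2=2(1-|\bar F|^2)\le\frac1{2qt\lambda_1}.$$
Moreover $\pi=\sum_y\pi(y)p_t(y,\cdot)$, and Cauchy–Schwarz gives $\sum_z|p_t(x,z)-p_t(y,z)|\le2|F_x-F_y|$. Hence
$$\sum_{x,z}\pi(x)\,|p_t(x,z)-\pi(z)|\le\sqrt{\frac{2}{qt\lambda_1}}.$$
In the notation of [1], this gives $\lambda_1\tau_{\rm avg}(1/4)\le32/q$. The bound in [1, Theorem 7.6] is $256\log 2/q^2$.

## Appendix. Power-law decay

Using relative entropy in place of the Hellinger distance takes a little longer, but gives a power of $n$.

**Theorem 2.** *Under the hypotheses of Theorem 1,*
$$\lambda_1\le5\,\pi_{\max}^{\,q}\log(1/\pi_{\max}).$$
*For $d$-regular graphs this reads $\lambda_1\le5\,n^{-1/d}\log n$.*

For even $d$, the tori $(\mathbb Z/m\mathbb Z)^{d/2}$ have non-negative entropic curvature [2], and their gap is of order $d^{-1}n^{-4/d}$. So the exponent is optimal up to a factor of at most $4$.

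The proof goes through a log-Harnack inequality in the sense of Wang [16]. Such inequalities for Markov chains are the subject of [10]. I have not checked whether the hypotheses of [10] cover entropic curvature, and I claim no priority for this approach.

*Proof.* **(a) A scalar inequality.** Let $\psi(h)=e^h-1-h$. For $\alpha,\beta>0$ and $h\in\mathbb R$, Taylor's formula and the weighted AM–GM inequality give
$$\alpha\psi(h)+\beta\psi(-h)=h^2\int_0^1\Big[(1-r)\,\alpha e^{rh}+r\,\beta e^{-(1-r)h}\Big]dr\ge h^2\,\theta(\alpha,\beta). \tag{7}$$

**(b) A log-Harnack inequality.** Let $f>0$ and $t>0$. For $0\le s\le t$ put $u_s=\log P_{t-s}f$ and $v_s=P_su_s$. Then $\partial_sv_s=P_s(\Delta u_s-e^{-u_s}\Delta e^{u_s})$. So for $\rho>0$,
$$\langle\rho,\partial_sv_s\rangle=-\sum_{x,y}\pi(x)Q(x,y)\,P_s\rho(x)\,\psi(\nabla u_s(x,y))\le-\mathcal A(P_s\rho,u_s)\le-\mathcal A(\rho,v_s).$$
The first inequality is (7), after symmetrising in $x,y$. The second is the monotonicity in Step 1. By continuity the estimate holds for all $\rho\ge0$.

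Fix $x\sim y$. At time $s$, put $r=s/t$ and $\rho=(1-r)\delta_x+r\delta_y$. As in Step 2, the edge $\{x,y\}$ has weight $\theta((1-r)Q(x,y),\,rQ(y,x))$. This is at least $q\sqrt{r(1-r)}$, because $\theta$ dominates the geometric mean. Writing $D=v_s(y)-v_s(x)$, we obtain for $0<s<t$
$$\frac d{ds}\big[(1-r)v_s(x)+rv_s(y)\big]\le\frac Dt-q\sqrt{r(1-r)}\,D^2\le\frac1{4qt^2\sqrt{r(1-r)}}.$$
Since $\int_0^1dr/\sqrt{r(1-r)}<4$, integration yields
$$P_t(\log f)(y)\le\log P_tf(x)+\frac1{qt}.$$
With $f=p_t(y,\cdot)/p_t(x,\cdot)$ this becomes
$$\sum_zp_t(y,z)\log\frac{p_t(y,z)}{p_t(x,z)}\le\frac1{qt}. \tag{8}$$

**(c) An upper bound on entropy.** Let $H(t)=-\sum_{x,z}\pi(x)p_t(x,z)\log p_t(x,z)$. From $\partial_tP_t=QP_t-P_t$, stationarity of $\pi$, and (8),
$$H'(t)=\sum_{x,y}\pi(x)Q(x,y)\sum_zp_t(y,z)\log\frac{p_t(y,z)}{p_t(x,z)}\le\frac1{qt}.$$
If $Q^k(x,z)>0$, then $j=\operatorname{dist}(x,z)\le k$, so $p_1(x,z)\ge e^{-1}q^j/j!\ge e^{-1}q^k/k!$. Using $\log k!\le k(k-1)/2$, we get
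$$H(1)\le\sum_{k\ge0}\frac{e^{-1}}{k!}\Big(1+k\log\frac1q+\log k!\Big)\le\frac32+\log\frac1q .$$
Therefore
$$H(T)\le\frac32+\log\frac1q+\frac{\log T}q\qquad(T\ge1). \tag{9}$$

**(d) A lower bound on entropy.** By Jensen's inequality and the spectral theorem,
$$\sum_zp_T(x,z)\log\frac{p_T(x,z)}{\pi(z)}\le\log\langle P_T\delta_x,P_T\delta_x\rangle\le\log\Big(1+\frac{e^{-2\lambda_1T}}{\pi(x)}\Big).$$
Averaging over $x$ with weights $\pi(x)$ gives
$$H(T)\ge-\log\big(\pi_{\max}+e^{-2\lambda_1T}\big). \tag{10}$$

Take $T=\lambda_1^{-1}\log(1/\pi_{\max})$. The trace of $-\Delta$ is at most $|X|$, so $\lambda_1\le|X|/(|X|-1)\le5/4<\log4$, and hence $T\ge1$. By (10), $H(T)\ge-\log(2\pi_{\max})$. Combining this with (9), $2e^{3/2}<9$ and $q\le1/2$ gives
$$\frac1T\le(9/q)^q\,\pi_{\max}^{\,q}\le\sqrt{18}\;\pi_{\max}^{\,q}<5\,\pi_{\max}^{\,q}.\qquad\blacksquare$$
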